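\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}\newcommand{\bS}{\mathbb S}\newcommand{\fh}{\mathfrak h}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}
\newcommand{\id}{\operatorname{id}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DT}{\operatorname{DT}}\newcommand{\Ham}{\operatorname{Ham}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
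\newcommand{\ep}{\epsilon}\newcommand{\del}{\partial}

\begin{document}

\title{A Riemann-Hilbert correspondence for Joyce structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in all dimensions and locally on the base, the correspondence between Joyce structures and Donaldson-Thomas invariants proposed by Bridgeland. A Joyce structure has canonical flat sections in half-planes precisely when a certain holonomy vanishes, and their jumps then form a variation of BPS structures. Conversely, a miniversal variation over a connected base arises locally in this way precisely when its invariants grow at most exponentially at one point. The Joyce structures we construct are defined on lattice-invariant open subsets of the tangent bundle. Their twistor spaces glue, near the central fibre, to a canonical global object.
\end{abstract}

\maketitle

\section{Introduction}

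The purpose of this paper is to establish in general the link between Donaldson-Thomas (DT) invariants and Joyce structures proposed by Bridgeland \cite[Section 6.7]{B2}. The proposal has two halves. A Joyce structure should have canonical flat sections in half-planes, whose jumps define a variation of BPS structures. Conversely, a variation of BPS structures should arise in this way from a Joyce structure, and hence define a complex hyperk\"ahler metric \cite{BS}.

Both halves have been studied mainly through examples and formal power series. We prove each under a hypothesis which is necessary as well as sufficient: the vanishing of a holonomy for the first, and an exponential bound at a single point for the second. There is no restriction on the rank, the invariants may be coupled, and the active rays may be dense. The existence theorem is local, and Section \ref{limits} states what it leaves open.

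\subsection{Joyce structures}

Let $M$ be a complex manifold with a local system of lattices $\Gamma$ of rank $n$, a covariantly constant integral skew-symmetric form $\langle-,-\rangle$, and a nowhere zero central charge whose period map is a local isomorphism. We fix a covariantly constant quadratic refinement $\sigma\colon\Gamma\to\{\pm1\}$; one always exists locally. The form is assumed non-degenerate until Section \ref{double}. Put
\[\fh=\Hom(\Gamma,\bC),\qquad \Lambda=\Hom(\Gamma,2\pi i\bZ),\qquad \bT=\fh/\Lambda.\]
Locally $M$ is an open subset of $\fh$, and a point of the tangent bundle $\cT_M$ is a pair $(z,\theta)\in\fh\times\fh$. A basis $(\gamma_1,\dots,\gamma_n)$ of $\Gamma$ gives co-ordinates $z_i,\theta_i$ and a matrix $\eta_{ij}=\langle\gamma_i,\gamma_j\rangle$. This defines a Poisson bracket on $\fh$, with symplectic form $\omega$.

\begin{defn}
A \emph{periodic domain} is an open subset $U\subset\cT_M$, invariant under $\Lambda$ and under $\theta\mapsto-\theta$, whose fibres $U_z\subset\fh$ are non-empty and connected. A \emph{Joyce structure} on $U$ is a locally-defined holomorphic function $J$, taken modulo terms of degree $\leq1$ in $\theta$, such that
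\begin{itemize}
\item[(i)] the second $\theta$-derivatives of $J$ are single-valued on $U$, $\Lambda$-periodic, odd in $\theta$, and homogeneous of degree $-1$ in $z$;
\item[(ii)] for every $\ep\in\bC^*$ the following vector fields commute:
\begin{equation}\label{D}
D_i=\frac{\del}{\del z_i}+\frac1\ep\cdot\frac{\del}{\del\theta_i}+\sum_{j,k}\eta_{jk}\cdot\frac{\del^2J}{\del\theta_i\,\del\theta_j}\cdot\frac{\del}{\del\theta_k}.
\end{equation}
\end{itemize}
\end{defn}

Up to the normalisation of $\eta$, these are the axioms of \cite{B3}, imposed on $U$. The earlier version \cite{B2} asks for periodicity only of the third derivatives. For a meromorphic Joyce structure one takes $U$ to be the complement of the poles, after deleting from $M$ any points whose whole fibre is polar.

\subsection{Stokes data}

Fix a point of $M$, and denote it by its central charge $Z$. Let $I$ be an open arc of directions in $\bC^*$. Consider $\fh$-valued holomorphic functions $x(z,\theta,\ep)$ which, for any compact subsets $E\subset U_Z$ and $I'\subset I$, are defined when $\theta\in E$, $\arg\ep\in I'$, and $|z-Z|$ and $|\ep|$ are small enough. We identify two such functions if they agree on sets of this kind. We call $x$ a \emph{normalised solution} at $Z$ over $I$ if on these sets
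\begin{itemize}
\item[(N1)] $D_i\,x=0$ for all $i$, and $(\ep\,\del_\ep+\sum_iz_i\,\del_{z_i})\,x=0$;
\item[(N2)] $x(z,\theta+\lambda,\ep)=x(z,\theta,\ep)+\lambda$ for $\lambda\in\Lambda$;
\item[(N3)] $x(z,\theta,\ep)-\theta+z/\ep\to0$ uniformly as $\ep\to0$.
\end{itemize}
Condition (N1) says that $x$ is flat for the deformed Joyce connection of \cite{B2}. A ray $r\subset\bC^*$ is \emph{free} if it contains no point of $Z(\Gamma)$; all but countably many rays are free. We write $I_r$ for the open half-circle of directions centred on $r$.

The vector fields $\ep D_i$ define a foliation of $U\times\bC$, and $\{Z\}\times U_Z\times\{0\}$ is a leaf. We call the Joyce structure \emph{unbranched at $Z$} if this leaf has trivial holonomy, and \emph{unbranched} if this holds for all $Z$. The condition is automatic when $U_Z$ is simply connected. In the meromorphic case it concerns only small loops around the poles.

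A BPS structure $(\Gamma,Z,\Omega)$ assigns to each convex sector $\Delta$ a formal automorphism $\bS(\Delta)$. We call the structure \emph{analytic} if all these formal series converge. We allow the invariants $\Omega(\gamma)$ to be complex; the details are recalled in Section \ref{bps}.

\begin{thm}\label{A}
Consider a Joyce structure on a periodic domain, and a point $Z\in M$.
\begin{itemize}
\item[(i)] If there is a normalised solution at $Z$ over some arc, the structure is unbranched at $Z$.
\item[(ii)] If it is unbranched at $Z$, then for each free ray $r$ there is a unique normalised solution $x_r$ over $I_r$. The maps $\theta\mapsto x_r(z,\theta,\ep)$ are symplectic.
\item[(iii)] In that case there is a unique BPS structure $(\Gamma,Z,\Omega)$, which is analytic, such that
\[x_{r_2}=\bS(\Delta)\circ x_{r_1}\]
whenever $\Delta$ is a convex sector bounded in clockwise order by free rays $r_1,r_2$.
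\item[(iv)] For an unbranched Joyce structure, these form a variation of BPS structures over $M$.
\end{itemize}
\end{thm}

We call these BPS structures the \emph{Stokes data} of the Joyce structure. Theorem \ref{A} is the non-linear analogue of the theorem of Balser, Jurkat and Lutz \cite{BJL} which is asked for in \cite{B2}. The support property and the wall-crossing formula are among its conclusions.

\subsection{Joyce structures from DT invariants}

Our main result is the converse. Write $Z_j=Z(\gamma_j)$. If $Z(\Gamma)$ is not contained in a real line, we can order the basis so that $Z_1,Z_2$ are independent over $\bR$, and there is then a divisor
\begin{equation}\label{div}
\Theta=\big\{\theta\in\bT:\ Z_1\theta_2-Z_2\theta_1\in\pi iZ_1+2\pi i(\bZ Z_1+\bZ Z_2)\big\}.
\end{equation}

\begin{thm}\label{B}
Let $(\Gamma,Z,\Omega)$ be an analytic BPS structure with $Z\neq0$. There is a neighbourhood $B\subset\fh$ of $Z$, and an unbranched Joyce structure on a periodic domain $B\times U_0$ containing the zero-section, whose Stokes data at $Z$ is $(\Gamma,Z,\Omega)$. If $Z(\Gamma)$ is not contained in a real line, $U_0/\Lambda$ can be taken to contain any given compact subset of $\bT\setminus\Theta$.
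\end{thm}

Recall from \cite{B2} that a BPS structure is \emph{convergent} if $\sum_\gamma|\Omega(\gamma)|\,e^{-R|Z(\gamma)|}<\infty$ for some $R>0$. We obtain an exact criterion for DT invariants to define a geometry.

\begin{thm}\label{C}
For a miniversal variation of BPS structures over a connected manifold $M$ the following are equivalent:
\begin{itemize}
\item[(a)] near every point it is the Stokes data of an unbranched Joyce structure;
\item[(b)] near some point it is the Stokes data of an unbranched Joyce structure;
\item[(c)] it is convergent at some point;
\item[(d)] it is analytic at every point.
\end{itemize}
\end{thm}

Condition (c) holds as soon as one point of $M$ has only finitely many nonzero BPS invariants. This is so for the variation attached to any acyclic quiver, since for suitably ordered phases only the vertex simples are stable. Wild quivers are included, and the conclusion (a) holds on walls and in the regions where active rays are dense.

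\subsection{The twistor space}

An unbranched Joyce structure has a \emph{twistor germ}: the leaf space of the above foliation near $\ep=0$, together with the action of $\Lambda$. The definition is in Section \ref{twistor}. This object is a complete invariant of the Stokes data, and it exists globally.

\begin{thm}\label{E}
\begin{itemize}
\item[(i)] Two unbranched Joyce structures over $M$ have the same Stokes data at $Z$ precisely if their twistor germs at $Z$ are isomorphic. The isomorphism is then unique.
\item[(ii)] A variation satisfying the conditions of Theorem \ref{C} determines a germ along $M$ of a complex manifold $\cZ$, with a submersion $\ep\colon\cZ\to\bC$ whose zero fibre is $M$, and an action of the local system $\Lambda$. Every unbranched Joyce structure with these Stokes data, over any open subset of $M$, has twistor germ canonically isomorphic to the restriction of $\cZ$.
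\end{itemize}
\end{thm}

\subsection{What is not proved}\label{limits}

The expectation in \cite{B2} is a Joyce structure which is meromorphic on all of $\cT_M$. We do not obtain this: the structures of Theorem \ref{B} are local on $M$, and we do not show that they extend meromorphically beyond $U_0$. They depend on choices, although their twistor germs do not, and their Joyce form vanishes (Remark \ref{form}). The functions $\exp(x_r)$ satisfy the jump and asymptotic conditions (RH1) and (RH2) of \cite[Section 6.5]{B2} for small $\ep$ in closed subsectors of the half-planes. We say nothing about the condition (RH3) at $\ep=\infty$.

\subsection{Relation to previous work}

The Riemann-Hilbert problems of \cite{B1} have been solved in uncoupled cases \cite{Barb,B2,Kos}, for the A$_2$ quiver \cite{BM}, and with special constant term for quivers coming from surfaces \cite{All}. Further Joyce structures have been built from isomonodromic deformations \cite{B4,DM}. For general BPS structures there are formal series for the Joyce function \cite{Joy,AP}. In the other direction, Tulli \cite{Tul} shows that a Joyce structure is formally gauge equivalent to the trivial one, and that with a normalisation along the zero-section the Borel transform of the gauge transformation converges near the origin. He raises the question of its Stokes automorphisms. We normalise instead by the periodicity (N2), and it is this condition which produces the Stokes data.

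Kontsevich and Soibelman \cite{KS2} introduced analytic stability data, proved a theorem on analyticity of factors, and showed that analyticity is an open and closed condition. They also use such data to glue a non-linear bundle over a disc in the $\ep$-plane. Lemma \ref{fact} and Corollary \ref{clopen} are versions of their results. Our definition of analyticity is phrased differently from theirs, so we include proofs.

When $n=2$ and $Z_2/Z_1\notin\bR$, the lattice actions of Section \ref{lin} describe neighbourhoods of an elliptic curve, and our results there are closely related to the sectorial normalisation of Loray, Touzet and Voronin \cite{LTV}. The use of a right inverse of the difference operator in a fixed point argument follows Fruchard and Sch\"afke \cite{FS}. Section \ref{inv} combines a non-linear form of the Malgrange-Sibuya construction \cite{Sib} with Moser's argument \cite{Mos} and Penrose's twistor lines \cite{Pen}; Liouville's theorem is then applied as in \cite{GMN}. For ADE quivers, Bridgeland and Ruddat \cite{BR} have announced a cluster construction of a twistor space over the whole $\ep$-plane.

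\subsection{Plan of the paper}

Section \ref{bps} treats BPS structures and their automorphisms. In Section \ref{lin} we linearise commuting maps which are asymptotic to translations, and in Section \ref{sto} we apply this to prove Theorem \ref{A}. Section \ref{inv} contains the proofs of Theorems \ref{B} and \ref{C}, and the extension to degenerate forms. Section \ref{twistor} proves Theorem \ref{E}.

\section{Analytic BPS structures}\label{bps}

In this section we set up the groups in which Stokes data lives, and compare analyticity with exponential bounds.

\subsection{Formal automorphisms}

Let $\lambda_j\in\Lambda$ be defined by $\lambda_j(\gamma_k)=2\pi i\,\delta_{jk}$. We use the $\ell^1$ norm $\|\gamma\|$ on $\Gamma\otimes\bR$ and the norm $|x|=\max_j|x_j|$ on $\fh$. A \emph{cone} will mean a closed convex cone $\cC\subset\Gamma\otimes\bR$ containing no line. Let $\widehat G_\cC$ be the group of formal transformations
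\[g(x)=x+\sum_{0\neq\gamma\in\cC\cap\Gamma}c_\gamma\,e^{x(\gamma)},\qquad c_\gamma\in\fh.\]
The \emph{support} of $g$ is the set of $\gamma$ with $c_\gamma\ne0$. Choose a linear form $l$ with $l\geq\|\cdot\|$ on $\cC$. Discarding the terms with $l(\gamma)>N$ gives nilpotent quotients of $\widehat G_\cC$, which we call \emph{truncations}. The Poisson elements of $\widehat G_\cC$ are the time 1 Hamiltonian flows of the formal series $\sum a_\gamma e^{x(\gamma)}$ supported in $\cC\setminus\{0\}$.

We call $g$ \emph{analytic}, with constant $K$, if $|c_\gamma|\le e^{K\|\gamma\|}$ for all $\gamma$. The cone $\cC$ lies in the cone spanned by some basis of $\Gamma$, and in the corresponding co-ordinates $e^{x_j}$ the analytic elements are those given by convergent power series. They therefore form a subgroup.

For a subadditive function $h\colon\Gamma\to\bR$ with $h(0)=0$, put
\[\Big\|\sum c_\gamma e^{x(\gamma)}\Big\|_h=\sum|c_\gamma|\,e^{h(\gamma)},\qquad h^+(\gamma)=h(\gamma)+2\|\gamma\|.\]
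The scalar series of finite norm form a Banach algebra. Writing $f(x+u)=\sum c_\gamma e^{x(\gamma)}\exp(u(\gamma))$, we see that for $\fh$-valued series with $\|u\|_h,\|u'\|_h\le1$,
\begin{equation}\label{subst}
\|f(x+u)\|_h\le\|f\|_{h^+},\qquad\|f(x+u)-f(x+u')\|_h\le\|f\|_{h^+}\,\|u-u'\|_h.
\end{equation}

\begin{lemma}\label{fact}
Partition the nonzero lattice points of $\cC$ into two subsets $\Gamma_\pm$, each closed under addition. Every $g\in\widehat G_\cC$ is uniquely a composition $g_+\circ g_-$ with $g_\pm$ supported in $\Gamma_\pm$. If $g$ is Poisson, so are $g_\pm$. If $g$ is analytic with constant $K$, then $g_\pm$ are analytic with a constant depending only on $K$ and $\cC$.
\end{lemma}

\begin{proof}
Write $g=\id+f$ and $g_-^{-1}=\id+u$, and let $\Pi_\pm$ be the projections onto series supported in $\Gamma_\pm$. The required condition is $u=-\Pi_-f(x+u)$, and then $g_+=\id+\Pi_+f(x+u)$. This has a unique formal solution, by induction on $l$. The Lie algebra of Hamiltonian vector fields is the direct sum of its subalgebras supported in $\Gamma_\pm$, so a similar induction factorises a Poisson element into Poisson elements. By uniqueness these are $g_\pm$.

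Suppose $g$ is analytic. Take $h=-b\,l$ with $b=b(K)$ so large that $\|f\|_{h^+}\le\frac12$. By \eqref{subst} the equation for $u$ is a contraction, so $\|u\|_h\le\frac12$ and $\|g_+-\id\|_h\le\frac12$. This bounds the coefficients of $g_+$ and $g_-^{-1}$. The special case $\Gamma_+=\emptyset$ gives a uniform bound for inverses, which we apply to $g_-^{-1}$.
\end{proof}

Suppose $z\in\fh$ maps $\cC\setminus\{0\}$ into an open half-plane. Iterating the lemma in each truncation, any $g\in\widehat G_\cC$ is uniquely a composition over rays $\ell$ of elements supported in $z^{-1}(\ell)$, ordered so that the more anticlockwise rays act first. We call these the \emph{$(z,\ell)$-factors} of $g$. If $g$ is analytic, two applications of the lemma show that the compositions of these factors over all subsectors, with or without boundary rays, are analytic with a common constant.

\subsection{BPS structures}

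A BPS structure $(\Gamma,Z,\Omega)$ has invariants satisfying $\Omega(-\gamma)=\Omega(\gamma)$ and the support property: for some $c>0$ one has $|Z(\gamma)|\ge c\|\gamma\|$ whenever $\Omega(\gamma)\ne0$. It is equivalent to give the numbers $\DT(\gamma)=\sum_{\gamma=m\alpha}\Omega(\alpha)/m^2$, for $\gamma\neq 0$, subject to the same two conditions. We call $\gamma$, and the ray through $Z(\gamma)$, \emph{active} if $\DT(\gamma)\neq0$. The structure is \emph{generic} if active classes on the same ray have zero pairing.

For a ray $\ell$, let $\bS(\ell)$ be the time 1 Hamiltonian flow of
\begin{equation}\label{ray}
-\sum_{Z(\gamma)\in\ell}\DT(\gamma)\,\sigma(\gamma)\,e^{x(\gamma)}.
\end{equation}
A \emph{convex sector} is a closed sector $\Delta$ of angle $<\pi$, and $\bS(\Delta)$ is the composition of the $\bS(\ell)$ for $\ell\subset\Delta$, ordered as above. If $\varphi$ is the direction bisecting $\Delta$, then for some $\delta>0$ it is supported in the cone
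\[\cC(\varphi,\delta)=\big\{\gamma\in\Gamma\otimes\bR:\ \Re\big(e^{-i\varphi}Z(\gamma)\big)\ge\delta\|\gamma\|\big\}.\]
The BPS structure is \emph{analytic} if every $\bS(\Delta)$ is. By Lemma \ref{fact} it is enough to check this for finitely many sectors covering $\bC^*$.

\begin{lemma}\label{conv}
A convergent BPS structure is analytic. A generic analytic BPS structure is convergent.
\end{lemma}

\begin{proof}
By M\"obius inversion and the support property, convergence is equivalent to a bound $|\DT(\gamma)|\le e^{K\|\gamma\|}$. Assume this bound, and let $\bS(\Delta)$ be supported in $\cC=\cC(\varphi,\delta)$. We argue as in \cite{B1}. Let $V_b$ be the set of $x\in\fh$ with $\Re x(\gamma)<-b\|\gamma\|$ for all nonzero $\gamma\in\cC$. For large $b$, the suprema on $V_b$ of the Hamiltonian vector fields of all terms of \eqref{ray}, for all $\ell\subset\Delta$, have sum $<1$. If we retain any finite set of these terms, the ordered composition of flows is therefore defined on $V_{b+1}$ and moves points by less than $1$. Cauchy's inequalities bound its Fourier coefficients by $e^{K'\|\gamma\|}$, independently of the finite set. Hence $\bS(\Delta)$ is analytic.

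For an analytic structure, all the $\bS(\ell)$ are analytic with a common constant. In the generic case the functions $x(\gamma)$ in \eqref{ray} are constant along the flow, so the coefficient of $e^{x(\gamma)}$ in $\bS(\ell)$ is $\pm\DT(\gamma)\langle\gamma,-\rangle$. Since $|\langle\gamma,-\rangle|\geq1$, the bound follows.
\end{proof}

\subsection{Variations}

We use the definition of \cite[Section 2.3]{KS1}. BPS structures indexed by their central charges $z$ in an open subset of $\fh$ form a \emph{variation} if
\begin{itemize}
\item[(V1)] the constant in the support property is locally uniform;
\item[(V2)] if the boundary rays of a convex sector $\Delta$ are not active at $Z$, then each truncation of $\bS_z(\Delta)$ is constant for $z$ near $Z$.
\end{itemize}

\begin{lemma}\label{wcf}
\begin{itemize}
\item[(i)] Suppose that for each $Z$ and each convex sector $\Delta'$ there is a $g\in\widehat G_\cC$, with $Z(\cC\setminus\{0\})$ and $\Delta'$ in a common open half-plane, such that $\bS_z(\ell)$ is the $(z,\ell)$-factor of $g$ for all $\ell\subset\Delta'$ and all $z$ near $Z$. Then the family is a variation.
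\item[(ii)] Suppose given a variation, and a convex sector $\Delta'$ in the interior of a convex sector $\Delta$. Each $Z$ has a neighbourhood $B$ such that $\bS_z(\ell)$ is the $(z,\ell)$-factor of $\bS_{z'}(\Delta)$ for all $z,z'\in B$ and $\ell\subset\Delta'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\cC$ we have $|z(\gamma)|\geq c\|\gamma\|$ uniformly for $z$ near $Z$, and finitely many sectors cover $\bC^*$. This gives (V1). For (V2), take $\Delta'$ containing $\Delta$ in its interior. Then $g=g_2\circ\bS_Z(\Delta)\circ g_1$, where $Z$ maps the three supports strictly clockwise of $\Delta$, into its interior, and strictly anticlockwise of it. In a given truncation these conditions persist for $z$ near $Z$. So $\bS_z(\Delta)=\bS_Z(\Delta)$ there, by uniqueness of factorisation.

(ii) Take $\kappa>0$ small compared with the angles between $\Delta'$ and the boundary of $\Delta$, and with the difference between $\pi$ and the angle of $\Delta$. By (V1) there is a ball $B$ such that every class which is active somewhere in $B$ satisfies $|Z(\gamma)|\geq c\|\gamma\|$, and has phase varying by less than $\kappa$ over $B$. Those of these classes whose phase at $Z$ is within $2\kappa$ of $\Delta$ lie in one cone $\cC$. Shrinking $B$, all $z\in B$ map $\cC\setminus\{0\}$ into one open half-plane. Let $G_1,G_2\subset\widehat G_\cC$ be the closed subgroups generated by the Hamiltonian flows of those classes with phase within $2\kappa$ of the anticlockwise, respectively clockwise, boundary ray of $\Delta$.

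Given $z'\in B$, choose $\Delta_1\subset\Delta$ whose boundary rays are within $\kappa$ of those of $\Delta$ and are not active at $z'$. Then $\bS_z(\Delta)\in G_2\,\bS_z(\Delta_1)\,G_1$ for all $z\in B$. By (V2), in each truncation the double coset $G_2\,\bS_z(\Delta)\,G_1$ is locally constant, and hence constant, on $B$. The $(z,\ell)$-factors for $\ell\subset\Delta'$ depend only on this double coset.
\end{proof}

\begin{cor}\label{clopen}
A miniversal variation over a connected manifold is determined by its BPS structure at one point. If it is analytic at one point, it is analytic at all points.
\end{cor}

\begin{proof}
Apply Lemma \ref{wcf}(ii) to finitely many sectors $\Delta'$ covering $\bC^*$. Every point then has a neighbourhood on which the structure at any $z'$ determines that at any $z$, and on which, by Lemma \ref{fact}, analyticity at $z'$ implies analyticity at $z$.
\end{proof}

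\section{Lattice actions asymptotic to translations}\label{lin}

This section contains the analysis behind Theorem \ref{A}. Fix $Z\ne0$, and consider the sets
\[\cV=\{-sz:\ z\in B,\ s\in\bC,\ |s|>R\}\subset\fh,\]
where the neighbourhood $B$ of $Z$ may be shrunk and $R$ increased at will. We suppose given holomorphic maps on such sets satisfying
\begin{equation}\label{action}
g_\lambda(\xi)=\xi+\lambda+O(|\xi|^{-2}),\qquad g_{\lambda+\mu}=g_\lambda\circ g_\mu,\qquad\lambda,\mu\in\Lambda.
\end{equation}
We write $g_j=g_{\lambda_j}=\id+\lambda_j+f_j$. The goal is to conjugate these maps to translations on suitable subsets of $\cV$.

\subsection{Germs and charts}

Introduce the boxes and the convex sets
\[P_L=\{x\in\fh:|\Re x_j|,|\Im x_j|<L\},\qquad Q_\delta=-e^{-i\varphi}Z+P_\delta,\qquad N(\varphi,\delta,R)=\bigcup_{t>R}tQ_\delta.\]
A \emph{germ at $\varphi$} is a holomorphic function on some $N(\varphi,\delta,R)$, up to restriction. These germs form a sheaf on the circle of directions $\varphi$. The $\fh$-valued germs $F$ with $F(\xi)-\xi\to0$ as $\xi\to\infty$ form a group under composition: by Cauchy's inequalities their derivatives tend to the identity on smaller sets, where they can therefore be inverted. Such an $F$ is a \emph{chart} if $F\circ g_\lambda=F+\lambda$ for all $\lambda\in\Lambda$.

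\begin{lemma}\label{fourier}
The $\Lambda$-periodic germs at $\varphi$ which tend to $0$ are precisely the series $\sum_{\gamma\neq0}c_\gamma e^{x(\gamma)}$ which are supported in some $\cC(\varphi,\delta)$ and satisfy a bound $|c_\gamma|\le e^{K\|\gamma\|}$. They are $O(e^{-c|x|})$ for some $c>0$. For a section over an arc, the coefficients are independent of $\varphi$.
\end{lemma}

\begin{proof}
The supremum of $\Re x(\gamma)$ on $Q_\delta$ is
\begin{equation}\label{h}
h(\gamma)=\delta\|\gamma\|-\Re\big(e^{-i\varphi}Z(\gamma)\big).
\end{equation}
A periodic function $f$ has a Fourier expansion on each large box $tQ_\delta$, and the expansions on neighbouring boxes agree. Cauchy's inequality gives $|c_\gamma|e^{th(\gamma)}\le\sup_{tQ_\delta}|f|$. Fixing $t$ gives the exponential bound, and letting $t\to\infty$ shows that $c_\gamma=0$ unless $h(\gamma)<0$. Conversely, $\Re x(\gamma)\le-\frac12t\delta\|\gamma\|$ for $x\in tQ_{\delta/2}$ and $\gamma\in\cC(\varphi,\delta)$.
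\end{proof}

Let $\cG_\varphi$ be the group of analytic automorphisms supported in some $\cC(\varphi,\delta)$. By the lemma, $\cG_\varphi$ acts on the charts at $\varphi$, and any two charts differ by a unique element of it.

\subsection{Linearisation on a box}

\begin{lemma}\label{box}
There is a constant $C_0$, depending only on $n$, with the following property. Let $L>C_0$, and let $g_j=\id+\lambda_j+f_j$ be holomorphic on $P_L$ and commute on $P_{L-10}$, with $|f_j|\le\mu\le(C_0L)^{-n-1}$. Then there is a holomorphic map $\Phi$ on $P_{L-C_0}$ with
\[|\Phi-\id|\le(C_0L)^n\mu,\qquad\Phi(x+\lambda_j)=g_j(\Phi(x)).\]
\end{lemma}

\begin{proof}
We first invert the difference operator in one variable. Let $f$ be bounded and holomorphic on the square $S=\{|\Re x|,|\Im x|<L\}$. Choose a smooth function $\chi$ of $\Im x$, equal to $0$ for $\Im x\le0$ and to $1$ for $\Im x\ge1$. On $S\cup(S+2\pi i)$ put
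\[\mathcal Rf(x)=\sum_{k\ge1}(\chi f)(x-2\pi ik)-\sum_{k\ge0}\big((1-\chi)f\big)(x+2\pi ik)-\frac1{2\pi}\iint_S f(y)\,\frac{\del\chi}{\del\bar y}\,\coth\Big(\frac{x-y}2\Big)\,dA(y),\]
where $\chi f$ is extended by zero downwards, and $(1-\chi)f$ upwards. The integral is periodic and cancels the $\bar\del$ derivative of the sums. So $\mathcal Rf$ is holomorphic, $\mathcal Rf(x+2\pi i)-\mathcal Rf(x)=f(x)$ on $S$, and $\sup|\mathcal Rf|\le CL\sup|f|$. The operator preserves holomorphic and periodic dependence on parameters.

We now straighten the generators one at a time. Suppose $g_1,\dots,g_{j-1}$ are translations. Since $g_j$ commutes with them, $f_j$ is periodic in the first $j-1$ variables. Let $\mathcal R_j$ be the above operator in the $j$th variable, for the box $P_{L-20}$. Consider bounded holomorphic maps $u$ on $P_{L-20}\cup(P_{L-20}+\lambda_j)$ which are periodic in the first $j-1$ variables. On the unit ball of this space, the map
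\[u\mapsto\mathcal R_j\big(f_j(x+u(x))\big)\]
has size and Lipschitz constant at most $CL\mu$. Let $u$ be its fixed point. Conjugation by $\id+u$ makes $g_j$ a translation and leaves $g_1,\dots,g_{j-1}$ unchanged. It reduces $L$ by a bounded amount and multiplies $\mu$ by at most $CL$. After $n$ steps we are done.
\end{proof}

\subsection{Linearisation along a ray}

\begin{prop}\label{local}
There is a chart at every direction $\varphi$.
\end{prop}

\begin{proof}
\emph{Step 1.} The $f_j$ have Laurent expansions in $s$, whose terms are homogeneous functions of $\xi$. Suppose the expansions begin with terms $f_{j,k}$ of degree $-k$, where $k\ge2$. Commutativity shows that the $\fh$-valued form $\sum_jf_{j,k}\,d\xi_j/2\pi i$ is closed. It is homogeneous of degree $1-k\ne0$, so contraction with the Euler field gives a primitive $v$ of that degree. Conjugation by $\id-v$ removes the terms $f_{j,k}$, and $v\to0$ at infinity. We may therefore assume that $f_j=O(|\xi|^{-n-2})$.

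\emph{Step 2.} Choose $\delta$ so small that the $g_j$ are defined on $tQ_{6\delta}$ for large $t$. Choose $q>1$ with $q^{\pm1}Q_{3\delta}\subset Q_{4\delta}$, and put $t_k=q^kt_0$ with $t_0$ large. Lemma \ref{box} gives maps $\Phi_k$ on $t_kQ_{5\delta}$ with
\[|\Phi_k-\id|\le1/t_k,\qquad\Phi_k(x+\lambda_j)=g_j(\Phi_k(x)).\]
On $t_kQ_{3\delta}$ we have $\Phi_{k+1}^{-1}\circ\Phi_k=\id+b_k$, where $b_k$ is periodic and $|b_k|\le2/t_k$. With $h$ as in \eqref{h}, the Fourier coefficients of $b_k$ are at most $(2/t_k)\exp(-t_kh(\gamma)-2\delta t_k\|\gamma\|)$. Hence
\begin{equation}\label{bk}
\|b_k\|_{(t_kh)^+}\le C/t_k.
\end{equation}

\emph{Step 3.} We correct the $\Phi_k$ so that they agree. Put $h_k=\max(t_{k-1}h,t_kh)$, which is subadditive. We seek Fourier series $u_k$, for $k\ge1$, with
\begin{equation}\label{chain}
\|u_k\|_{h_k}\le1,\qquad u_{k+1}-u_k=b_k(x+u_k).
\end{equation}
Let $\Pi_-$ and $\Pi_+$ project onto the modes with $h(\gamma)<0$ and $h(\gamma)\ge0$ respectively. Given series $d_k$, the formula
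\begin{equation}\label{sum}
u_k=\sum_{1\le m<k}\Pi_-d_m-\sum_{m\ge k}\Pi_+d_m
\end{equation}
solves $u_{k+1}-u_k=d_k$. Every mode of $d_m$ which occurs here satisfies $h_k(\gamma)\le t_mh(\gamma)$, so $\|u_k\|_{h_k}\le\sum_m\|d_m\|_{t_mh}$. Now substitute $d_m=b_m(x+u_m)$. By \eqref{subst} and \eqref{bk} we obtain a map on sequences whose size and Lipschitz constant, in the norm $\sup_k\|u_k\|_{h_k}$, are at most $\sum_mC/t_m$. For large $t_0$ it is a contraction, and its fixed point solves \eqref{chain}. Dominated convergence in \eqref{sum} shows that $\|u_k\|_{h_k}\to0$.

\emph{Step 4.} Let $N_k\subset t_kQ_{4\delta}$ be the union of the boxes $tQ_\delta$ with $t_{k-1}\le t\le t_k$. On this set $|u_k|\le\|u_k\|_{h_k}$, and we define $\Phi=\Phi_k\circ(\id+u_k)$ there. By \eqref{chain}, the definitions for $k$ and $k+1$ agree on $t_kQ_\delta$. For a given $x$, the set of $t$ with $x\in tQ_\delta$ is an interval, so $\Phi$ is well-defined on $N(\varphi,\delta,t_0)$. It satisfies $\Phi-\id\to0$ and $\Phi(x+\lambda_j)=g_j(\Phi(x))$. Its inverse is a chart.
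\end{proof}

\subsection{Canonical charts}

\begin{prop}\label{half}
For each free ray $r$ there is a unique chart $F_r$ over $I_r$.
\end{prop}

\begin{proof}
Two such charts differ by an element lying in $\cG_\varphi$ for all $\varphi\in I_r$. A class $\gamma$ in its support has $\Re(e^{-i\varphi}Z(\gamma))>0$ for all these $\varphi$, so $Z(\gamma)\in r$. There are no such classes, which proves uniqueness.

Put $\psi=\arg r$. By Proposition \ref{local} and compactness of the closure of $I_r$, we can divide $I_r$ into finitely many consecutive arcs, meeting at their endpoints, each carrying a chart. It is enough to combine charts $F_\pm$ on adjacent arcs $I_-\leq\beta\leq I_+$ meeting at $\beta$.

At $\beta$ we have $F_+=g\circ F_-$, with $g$ analytic and supported in some $\cC(\beta,\delta)$. A nonzero class in this cone satisfies $|Z(\gamma)|\ge\delta\|\gamma\|$, and its phase $\alpha$ satisfies $|\alpha-\beta|\le\frac\pi2-\delta'$ for a fixed $\delta'>0$. Let $\Gamma_+$ consist of the classes with $\alpha>\psi$, and $\Gamma_-$ of the rest, and write $g=g_+\circ g_-$ by Lemma \ref{fact}. For $\varphi\in I_+$ and $\gamma\in\Gamma_+$ we have
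\[-\tfrac\pi2<\psi-\varphi<\alpha-\varphi\le\tfrac\pi2-\delta'.\]
So $g_+\in\cG_\varphi$ for all $\varphi\in I_+$. Similarly $g_-\in\cG_\varphi$ for all $\varphi\in I_-$. Thus $g_+^{-1}\circ F_+$ and $g_-\circ F_-$ are charts over $I_+$ and $I_-$, and they agree at $\beta$.
\end{proof}

\section{The Stokes data of a Joyce structure}\label{sto}

In this section we show that the periodicity of an unbranched Joyce structure gives an action of the form \eqref{action} on its space of leaves, and deduce Theorem \ref{A}. We write $A(z,\theta)\in\operatorname{End}(\fh)$ for the map sending $a$ to the Hamiltonian vector field of $a\cdot\del_\theta J$. The last term of \eqref{D} is its value on the $i$th basis vector.

\subsection{The action on the leaf space}\label{leaf}

Choose $\theta_0\in U_Z$. The foliation spanned by the $\ep D_i$ is transverse to $\{\theta=\theta_0\}$ near $(Z,\theta_0,0)$. So there is a unique $\fh$-valued holomorphic function $w$ near this point with
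\[\ep D_i\,w=0,\qquad w(z,\theta_0,\ep)=z-\ep\theta_0,\]
and every first integral is a function of $(w,\ep)$. The function $w$ continues analytically along all paths in the leaf $\{Z\}\times U_Z\times\{0\}$. The structure is unbranched at $Z$ precisely if this continuation is single-valued.

The vector field $\mathcal E=\ep\,\del_\ep+\sum z_i\,\del_{z_i}$ commutes with the $\ep D_i$. Thus $\mathcal Ew-w$ is a first integral vanishing on the transversal, and so $\mathcal Ew=w$. Expanding $\ep D_i\,w=0$ in $\ep$ gives
\begin{equation}\label{w}
w=z-\ep\theta+\ep^2w_2(z,\theta)+O(\ep^3),\qquad\del_\theta w_2=A.
\end{equation}

\begin{lemma}\label{T}
Suppose the structure is unbranched at $Z$. There are holomorphic germs $T_\lambda(w,\ep)$ at $(Z,0)$, homogeneous of degree $1$ and defining an action of $\Lambda$, such that
\[w(z,\theta+\lambda,\ep)=T_\lambda(w(z,\theta,\ep),\ep),\qquad T_\lambda(w,\ep)=w-\ep\lambda+O(\ep^3).\]
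\end{lemma}

\begin{proof}
The $D_i$ are periodic, so $w(z,\theta+\lambda,\ep)$ is a homogeneous first integral. This defines $T_\lambda$. The first identity holds along the whole connected leaf, and so the $T_\lambda$ form an action.

It remains to show that $w_2$ is periodic. Since $A$ is odd, $w_2(z,\theta)-w_2(z,-\theta)$ is independent of $\theta$. It is also odd, so $w_2$ is even. Since $A$ is periodic, $w_2(z,\theta+\lambda)-w_2(z,\theta)$ is independent of $\theta$. It changes sign under $\theta\mapsto-\theta-\lambda$, and so vanishes.
\end{proof}

Put $\xi=-w/\ep$. By homogeneity $g_\lambda(\xi)=-T_\lambda(w,\ep)/\ep$ is a function of $\xi$ on a set $\cV$, and Lemma \ref{T} shows that it satisfies \eqref{action}.

\subsection{Proof of Theorem \ref{A}}

(i) Let $x$ be a normalised solution. By homogeneity, $F(\theta_0-z/\ep)=x(z,\theta_0,\ep)$ defines a germ at each direction of the arc. By (N3) we have $F-\id\to0$, so $F$ is injective after shrinking its domain. The identity
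\begin{equation}\label{xF}
x=F(-w/\ep)
\end{equation}
holds near $\theta_0$, because both sides are first integrals which agree on the transversal. It persists under continuation along any path in $U_Z$. So any two branches of $w$ agree for $\ep$ in a sector, and hence are equal.

(ii) By \eqref{w} and Lemma \ref{T}, formula \eqref{xF} gives a bijection between normalised solutions and charts over a given arc. Existence and uniqueness of $x=x_r$ therefore follow from Proposition \ref{half}.

The vector fields $D_i$ and $\mathcal E$ are derivations of the Poisson bracket in the variables $\theta$. So for $\alpha,\beta\in\Gamma$, the function $\{x(\alpha),x(\beta)\}-\langle\alpha,\beta\rangle$ is killed by them, and has the form $f(x)$ for a section $f$ over $I_r$. It is periodic by (N2), and tends to $0$ by (N3) and Cauchy's inequalities. By Lemma \ref{fourier} it is supported in $Z^{-1}(r)\cap\Gamma=\emptyset$. Thus $\theta\mapsto x_r$ is symplectic.

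(iii) Let free rays $r_1,r_2$ bound a convex sector $\Delta$ in clockwise order. By Lemma \ref{fourier},
\[S(r_1,r_2)=F_{r_2}\circ F_{r_1}^{-1}\]
is an analytic automorphism lying in $\cG_\varphi$ for all $\varphi\in I_{r_1}\cap I_{r_2}$. Hence $Z$ maps its support into $\Delta$. It is Poisson by (ii). For an intermediate free ray $r$ we have $S(r_1,r_2)=S(r,r_2)\circ S(r_1,r)$. It follows that its $(Z,\ell)$-factor is independent of the sector $\Delta\supset\ell$. Writing this factor as the flow of \eqref{ray} defines the numbers $\DT(\gamma)$, and they are the only ones for which $\bS(\Delta)=S(r_1,r_2)$ always holds.

The support property holds because finitely many sectors cover $\bC^*$, and each $S(r_1,r_2)$ is supported in a cone $\cC(\varphi,\delta)$. Since $A$ is odd, uniqueness gives $x_{-r}(z,\theta,\ep)=-x_r(z,-\theta,-\ep)$. So $\bS(-\Delta)$ is the conjugate of $\bS(\Delta)$ by the Poisson map $x\mapsto-x$, and $\DT(-\gamma)=\DT(\gamma)$.

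(iv) Given $Z$ and a convex sector $\Delta'$, choose free rays $r_1,r_2$ bounding a convex sector with $\Delta'$ in its interior. Take a small $\kappa>0$. For $z$ near $Z$ the action is given by the same maps $g_\lambda$, and $F_{r_i}$ is a chart for $z$ over the compact arc of directions within $\frac\pi2-\kappa$ of $r_i$. Choose rays $r_i'$ which are free for $z$ and make an angle $<\kappa$ with $r_i$. Over this arc, the canonical chart for $z$ and $r_i'$ is $p_i\circ F_{r_i}$, where by Lemma \ref{fourier} the support of $p_i$ is mapped by $z$ to within angle $\kappa$ of $r_i$. Thus
\[S_z(r_1',r_2')=p_2\circ S_Z(r_1,r_2)\circ p_1^{-1}.\]
For $\ell\subset\Delta'$ it follows that $\bS_z(\ell)$ is the $(z,\ell)$-factor of $S_Z(r_1,r_2)$. Now apply Lemma \ref{wcf}(i).\qed

\begin{cor}
At a point $Z$ where the structure is unbranched, the functions $x_r(Z,\theta,\ep)-\theta+Z/\ep$ have a common Gevrey-1 asymptotic expansion in $\ep$. It is Borel summable in every direction interior to a sector without active rays.
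\end{cor}

\begin{proof}
The Ramis-Sibuya theorem \cite{Sib} states that bounded holomorphic functions on finitely many sectors covering a punctured disc, whose differences are $O(e^{-c/|\ep|})$, have a common Gevrey-1 expansion. It applies by Lemma \ref{fourier}. If $\bS(\Delta)=\id$, then $x_{r_1}$ and $x_{r_2}$ glue over an arc of length $>\pi$, and Watson's theorem identifies the result with the Borel sum.
\end{proof}

\begin{example}
Not every meromorphic Joyce structure is unbranched. Take $n=2$, $\eta_{12}=1$, and $J=f(\theta_1)/z_1$ with $f(\theta)=\frac12\coth(\theta/2)$. Along a leaf, $x_1=\theta_1-z_1/\ep$ is constant. On going around $\theta_1=0$, the function $\theta_2-z_2/\ep$ changes by
\[\oint\frac{f''(\theta_1)\,d\theta_1}{\theta_1-x_1}=-\frac{4\pi i}{x_1^3}\neq0.\]
By Theorem \ref{A}(i) this structure has no normalised solutions.
\end{example}

\section{Joyce structures with prescribed Stokes data}\label{inv}

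In this section we prove Theorem \ref{B}. Put $s=1/\ep$. The twistor lines of the trivial Joyce structure are the curves $s\mapsto\theta-sz$ in $\bT$. For large $s$ the BPS automorphisms prescribe how to cut and reglue $\bT$ along these curves. The difficulty is to continue the curves to small $s$, where the automorphisms are not close to the identity and may not be defined.

We do this by sweeping out part of $\bT$ with a family $Y=\Sigma\times\bC$ of curves with $z=Z$. Near infinity the reglued space turns out to be symplectomorphic to $Y$, so it can be filled in using $Y$ itself. All corrections are then exponentially small in the radius $R$ at which the filling is attached.

\subsection{A transversal}

We write the group $\bT$ additively. For a smooth, locally closed hypersurface $\Sigma\subset\bT$ transverse to the constant vector field $Z$, the map
\[\pi\colon Y=\Sigma\times\bC\to\bT,\qquad\pi(v,t)=v-tZ,\]
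is a local isomorphism. If $\Sigma=-\Sigma$, it commutes with the involution $(v,t)\mapsto(-v,-t)$. Subsets invariant under these involutions will be called \emph{symmetric}.

\begin{lemma}\label{slice}
There is a symmetric $\Sigma$ as above, and a symmetric open subset $Y_0\Subset Y$ on which $\pi$ is injective, such that the inverse image $U_0\subset\fh$ of $\pi(Y_0)$ is connected and contains $0$. If $Z_1,Z_2$ are independent over $\bR$, then $\pi(Y_0)$ can be made to contain any compact subset of $\bT\setminus\Theta$.
\end{lemma}

\begin{proof}
Suppose first that $Z_1,Z_2$ are independent over $\bR$, and put $\tau=Z_2/Z_1$ and $\nu=(\theta_2-\tau\theta_1)/2\pi i$. Subtract a linear function from the Weierstrass zeta function of $\bZ+\bZ\tau$ to get an odd function $\zeta$ with $\zeta(\nu+1)=\zeta(\nu)$. By the Legendre relation, $\zeta(\nu+\tau)=\zeta(\nu)\pm2\pi i$. With the same sign, the function
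\[t=-\frac1{Z_1}\Big(\theta_1\pm\zeta\big(\nu+\tfrac12\big)\Big)\]
is odd, $\Lambda$-periodic and holomorphic off the divisor \eqref{div}. It satisfies $t(\theta-sZ)=t(\theta)+s$. Taking $\Sigma=\{t=0\}$ makes $\pi$ an isomorphism onto $\bT\setminus\Theta$. Let $Y_0$ be a connected, symmetric, relatively compact open subset containing $0$, the given compact set, and loops generating $\pi_1(\bT)=\Lambda$.

In general, order the basis so that $(Z_1,Z_2)\ne(0,0)$, and choose $c\ne0,\pm1$ with $Z_2\ne cZ_1$. Consider the embedded curve
\[e^{\theta_1}=\frac{1+m}{1-m},\qquad e^{\theta_2}=\frac{1+cm}{1-cm},\qquad m\in\bC\setminus\{\pm1,\pm c^{-1}\}.\]
It is symmetric, passes through the identity at $m=0$, and its fundamental group surjects onto that of $(\bC^*)^2$. It is tangent to $(Z_1,Z_2)$ at only finitely many points, and not at $m=0$. Remove these points, and let $\Sigma$ be the product of the remainder with $(\bC^*)^{n-2}$. Take $Y_0=\Sigma_0\times\{|t|<t_0\}$, where $\Sigma_0\Subset\Sigma$ is large, connected and symmetric, and $t_0$ is small.
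\end{proof}

We use $\pi$ to pull back $\omega$ and the flat co-ordinates to $Y$. For $y\in Y$ and small $u\in\fh$, we write $y+u$ for the nearby point mapping to $\pi(y)+u$. Translation in $t$ preserves the flat structure. So if $v$ is confined to a compact subset of $\Sigma$, the permitted size of $u$ is independent of $t$.

\subsection{A Cousin problem}

Choose $r$ so that the four rays $r_a=(-i)^ar$, for $a\in\bZ/4$, are free. Let $\Delta_a$ be the quadrant between $r_a$ and $r_{a+1}$, and write $S_a=\bS(\Delta_a)=\id+f_a$. The symmetry of the BPS invariants gives $f_{a+2}(-x)=-f_a(x)$. For $0<\kappa\le\pi/8$ define
\[W_a=W_a(R,\kappa)=\{t\in\bC:\ |t|>R,\text{ and }1/t\text{ makes an angle }<\tfrac\pi4+\kappa\text{ with }r_a\},\]
and put $O_a=W_a\cap W_{a+1}$. Below, $c$ and $C$ denote positive constants independent of $R$, which may change from line to line, and $R$ is large.

For $t\in O_a$ and $\gamma$ in the support of $f_a$ we have $\Re(tZ(\gamma))\ge c|t|\,\|\gamma\|$. Since $S_a$ is analytic, it follows that
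\begin{equation}\label{decay}
|f_a(\theta-tz)|+|df_a(\theta-tz)|\le Ce^{-c|t|}
\end{equation}
when $t\in O_a$, $|z-Z|<c$, and $\Re\theta$ lies in a given bounded set.

For a collection $u=(u_a)$ of functions on the $W_a$, put $(\check\delta u)_a=u_{a+1}-u_a$ on $O_a$. In this section $\|u\|_k$ denotes $\max_a\sup|t|^k|u_a|$.

\begin{lemma}\label{split}
There is a linear operator $\cK$, from holomorphic functions on the $O_a$ to holomorphic functions on the $W_a$, with $\check\delta\cK b=b$ and $\|\cK b\|_1\le C\|b\|_2$. For the induced cover of the annulus $R<|t|<2R$ there is an operator $\cK'$ with $\check\delta\cK'b=b$ and $\|\cK'b\|_0\le C\|b\|_0$. Both commute with $t\mapsto-t$, and $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Take a symmetric partition of unity $\chi_a$, subordinate to the $W_a$ and depending only on $\arg t$. The smooth functions $\tilde u_a=\chi_{a-1}b_{a-1}-\chi_{a+1}b_a$ satisfy $\check\delta\tilde u=b$. Their derivatives $\del\tilde u_a/\del\bar t$ glue to a function $\beta$ with $|\beta|\le C\|b\|_2\,|t|^{-3}$. Put
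\[(\cK b)_a(t)=\tilde u_a(t)-\frac1\pi\iint_{|y|>R}\frac{\beta(y)}{t-y}\,dA(y).\]
This is holomorphic. The estimate follows on splitting the integral at $|y-t|=|t|/2$. For $\cK'$ integrate over the annulus, where $|\beta|\le C\|b\|_0/R$.
\end{proof}

\subsection{The model near infinity}

\begin{prop}\label{model}
Let $\Sigma'\Subset\Sigma$ be open and symmetric. For large $R$ there are holomorphic maps $u_a\colon\Sigma'\times W_a(R,\pi/16)\to\fh$, with $|u_a|\le Ce^{-cR}$ and $u_{a+2}(-y)=-u_a(y)$, such that the maps $\pi_a=\pi+u_a$ are symplectic and satisfy $\pi_{a+1}=S_a\circ\pi_a$.
\end{prop}

\begin{proof}
We start on $\Sigma''\times W_a(R/2,\pi/8)$, where $\Sigma'\Subset\Sigma''\Subset\Sigma$. This leaves room to shrink the domains a fixed number of times when applying Cauchy's inequalities. By \eqref{decay} and Lemma \ref{split}, the map
\[u\mapsto\cK\big(f_a(\pi+u_a)\big)\]
is a contraction of the ball $\|u\|_1\le1$, with $v\in\Sigma''$ as a holomorphic parameter. Its fixed point has $\|u\|_1\le Ce^{-cR}$, and the maps $\pi_a=\pi+u_a$ satisfy $\pi_{a+1}=S_a\circ\pi_a$. It remains to make them symplectic.

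Since the $S_a$ are symplectic, the forms $\pi_a^*\omega$ glue to a single form $\omega'$. We have
\[\omega'-\omega=d\alpha_a,\qquad\alpha_a=\omega(u_a,d\pi)+\tfrac12\,\omega(u_a,du_a).\]
On the overlaps, $\alpha_{a+1}-\alpha_a$ is closed and $O(e^{-c|t|})$. Integrating radially in $t$ from infinity gives a primitive $k_a$ with the same decay. The forms $\alpha_a-d(\cK k)_a$ therefore glue to a holomorphic form $\alpha$, with $d\alpha=\omega'-\omega$ and $|\alpha|+|d\alpha|\le Ce^{-cR}$.

For $0\le\tau\le1$ define a holomorphic vector field $X_\tau$ by $\iota_{X_\tau}(\omega+\tau\,d\alpha)=-\alpha$. It is $O(e^{-cR})$, so on a smaller domain its time 1 flow $\psi$ exists and moves points by $O(e^{-cR})$. Cartan's formula gives $\psi^*\omega'=\omega$. Replace $\pi_a$ by $\pi_a\circ\psi$. Every step commutes with the involution.
\end{proof}

\subsection{Twistor lines}

Choose symmetric open sets with $Y_0\Subset Y_1\Subset\Sigma_1\times\bC$ and $\Sigma_1\Subset\Sigma'\Subset\Sigma$. Choose $\rho>0$ such that, for $y\in\Sigma_1\times\bC$ and $|u|<3\rho$, the point $y+u$ is defined, lies in $\Sigma'\times\bC$, and has $t$ co-ordinate within $1$ of that of $y$. Take the maps $\pi_a$ of Proposition \ref{model}, and put
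\[B=\{z\in\fh:|z-Z|<\rho/4R\}.\]
For $z\in B$, $y=(v,t)\in Y_1$ and $|s|<4R$, set $\theta=\pi(y)$ and $y_s=(v,t+s)+s(Z-z)$. Then $\pi(y_s)=\theta-sz$.

From now on $W_a$ denotes the sector $W_a(2R,\pi/32)$ in the $s$-plane, and $\mathbb A$ is the annulus $2R<|s|<4R$. If $s\in\mathbb A\cap W_a$ and $|q|<2\rho$, then $y_s+q$ lies in the domain of $\pi_a$.

\begin{prop}\label{lines}
For large $R$ there are $\fh$-valued functions $p_a$ on $W_a$ and $q$ on $\{|s|<4R\}$, holomorphic in $s$ and in $(z,y)\in B\times Y_1$, with $\|p\|_1,\|q\|_0\le Ce^{-cR}$, such that the maps $x_a=\theta-sz+p_a$ satisfy
\begin{equation}\label{glue}
x_{a+1}=S_a(x_a)\ \text{ on }O_a,\qquad x_a=\pi_a(y_s+q)\ \text{ on }\mathbb A\cap W_a.
\end{equation}
Moreover $p_{a+2}(z,-y,-s)=-p_a(z,y,s)$.
\end{prop}

\begin{proof}
The operator $\Pi=1-\cK'\check\delta$ takes a collection of functions on the sets $\mathbb A\cap W_a$ to a single function on $\mathbb A$, and it fixes single functions. Given $(p,q)$ with $\|p\|_1,\|q\|_0\le\rho$, define
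\[b_a=f_a(\theta-sz+p_a),\qquad m=\Pi\big(u(y_s+q)-\cK b\big).\]
Write $m=m_++m_-$, where $m_-$ is the part of the Laurent series with negative powers of $s$. Then $m_+$ extends to $|s|<4R$ and $m_-$ to $|s|>2R$, with $\|m_+\|_0\le C\|m\|_0$ and $\|m_-\|_1\le CR\|m\|_0$. By \eqref{decay}, Lemma \ref{split} and Proposition \ref{model}, the map
\[(p,q)\mapsto(\cK b+m_-,\,-m_+)\]
has size and Lipschitz constant at most $Ce^{-cR}$. Its unique fixed point depends holomorphically on $(z,y)$ and has the stated symmetry.

At the fixed point $\check\delta p=b$, which is the first equation of \eqref{glue}. The second says that $e_a=p_a-q-u_a(y_s+q)$ vanishes. By construction $\Pi e=0$, that is, $e=\cK'\check\delta e$. On the other hand,
\[(\check\delta e)_a=f_a(x_a)-f_a\big(\pi_a(y_s+q)\big)=f_a(x_a)-f_a(x_a-e_a).\]
So \eqref{decay} gives $\|e\|_0\le Ce^{-cR}\|e\|_0$, and $e=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

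Identify $Y_0$ with $U_0/\Lambda$, so that $p_a$ and $q$ become periodic functions of $(z,\theta)\in B\times U_0$. Let $x$ denote any of the four maps $x_a$, or the map $\theta-sz+q$ on the disc $|s|<4R$. Their domains cover the $s$-plane. By Cauchy's inequalities on $Y_1$, the matrices $\del_\theta x$ are invertible once $R$ is large. We now fix such an $R$.

By \eqref{glue}, on overlaps these five maps differ locally by composition with symplectomorphisms which do not depend on $(z,\theta,s)$. Consequently the expressions
\[\mathcal A(s)=-(\del_\theta x)^{-1}\del_zx,\qquad(\del_\theta x)^*\omega,\qquad(\del_\theta x)^{-1}(z\cdot\del_z-s\,\del_s)\,x\]
are entire functions of $s$. As $s\to\infty$, the functions $\del_zp$, $\del_\theta p$ and $s\,\del_sp$ are $O(1/s)$, locally uniformly in $(z,\theta)$, on smaller sectors which still cover all directions. Liouville's theorem therefore gives
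\begin{equation}\label{liou}
\mathcal A(s)=s+A(z,\theta),\qquad(\del_\theta x)^*\omega=\omega,\qquad(z\cdot\del_z-s\,\del_s)\,x=0,
\end{equation}
where $A=-\lim_{s\to\infty}s\,\del_\theta p$.

The matrix $A$ is periodic, and it is odd by the symmetry of $p$. The third equation of \eqref{liou} implies $(z\cdot\del_z-s\,\del_s)\mathcal A=-\mathcal A$, so $A$ is homogeneous of degree $-1$. The second equation, at order $1/s$, says that $\omega(Av_1,v_2)$ is symmetric in $v_1,v_2\in\fh$. The formula for $A$ shows that the $\theta$-derivative of this expression in a direction $v_3$ is symmetric in $v_1,v_3$. So it is locally a Hessian, and there is a locally-defined function $J$ with $Av=\Ham_{v\cdot\del_\theta J}$.

By the first equation of \eqref{liou}, the corresponding vector fields \eqref{D} annihilate $x$ when $\ep=1/s$. Their commutators are vertical and also annihilate $x$, and hence vanish. We have therefore constructed a Joyce structure on $B\times U_0$.

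At every point of $B$, the map $x_a$ is a normalised solution over the arc of directions within $\frac\pi4+\frac\pi{32}$ of $r_a$. So the structure is unbranched, by Theorem \ref{A}(i). At $Z$, the automorphism $S_a$ lies in $\cG_\varphi$ for all $\varphi$ strictly between $r_a$ and $r_{a+1}$. Thus $S_a^{-1}\circ x_{a+1}$ and $S_{a-1}\circ x_{a-1}$ extend $x_a$ to a normalised solution over $I_{r_a}$, which must be $x_{r_a}$. The Stokes data at $Z$ therefore has the automorphisms $S_a$ for the four quadrants. By uniqueness of factorisation it is the given BPS structure.\qed

\begin{remark}\label{form}
Liouville's theorem also gives $(z\cdot\del_\theta+\del_s)\,x=0$. With \eqref{liou} this implies $Az=0$. So the Joyce form of \cite[Section 7.2]{B2} vanishes, as it does for the conifold \cite[Section 9]{B2}. In particular, for the A$_2$ quiver our structures differ from that of \cite{BM}. The remark also shows that the variation of $z$ is essential in Theorem \ref{A}: here the connection in the $\ep$ direction alone is that of the trivial Joyce structure.
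\end{remark}

\subsection{Proof of Theorem \ref{C}}

Clearly (a) implies (b). If (b) holds, the variation is analytic on an open set, by Theorem \ref{A}(iii). Outside countably many real hypersurfaces, two classes have central charges on the same ray only if they are proportional. At such a point the BPS structure is generic, so Lemma \ref{conv} gives (c). Next, (c) implies (d) by Lemma \ref{conv} and Corollary \ref{clopen}. Finally assume (d), and apply Theorem \ref{B} at a point $Z$. The Stokes data of the resulting Joyce structure is a variation, by Theorem \ref{A}(iv). It agrees with the given variation at $Z$, and hence near $Z$ by Corollary \ref{clopen}.\qed

\subsection{Degenerate forms}\label{double}

When $\langle-,-\rangle$ is degenerate, the automorphisms $\bS(\ell)$ need not determine the BPS invariants. The convention of \cite[Section 6.8]{B2} is then to double. The lattice $\Gamma$ is enlarged to $\Gamma\oplus\Gamma^\vee$, with a non-degenerate form extending the given one, and $\Omega$ is extended by zero. The Joyce function is pulled back, so that it is independent of the dual variables $z^\vee,\theta^\vee$. Our construction respects this.

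\begin{prop}
Let $(\Gamma,Z,\Omega)$ be a BPS structure of rank $\ge2$, with $Z\neq0$ and arbitrary skew-symmetric form. Suppose its double, with central charge $(Z,0)$, is analytic; this holds if $(\Gamma,Z,\Omega)$ is convergent. Then there is a Joyce structure on a domain $B\times U_0$ as in Theorem \ref{B}, whose double is unbranched and has the doubled BPS structure as its Stokes data.
\end{prop}

\begin{proof}
Lemma \ref{slice} does not use the form. Take $\Sigma$ and $Y$ for $(\Gamma,Z)$, and run the construction for the double with the transversal $\Sigma\times\bT^\vee$, where $\bT^\vee$ is the torus of $\Gamma^\vee$. Let $\mathfrak l\subset\fh\oplus\fh^\vee$ be the subspace of vectors $u$ such that the covector $\omega(u,-)$ is pulled back from $\fh$. The maps $f_a$ take values in $\mathfrak l$ and are independent of the dual variables. We check that these two properties persist.

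They hold for the fixed point $u$ in the proof of Proposition \ref{model}. Hence $\alpha_a$, $k_a$ and $\alpha$ are pulled back from $Y$. The equation $\iota_{X_\tau}\omega=-\alpha-\tau\,\iota_{X_\tau}d\alpha$ shows that they hold for $X_\tau$, and so for the corrected maps $u_a$. The contraction in Proposition \ref{lines} preserves them, so they hold for $p$ and for $A$. Thus the Hessian $\omega(Av_1,v_2)$ is independent of $z^\vee,\theta^\vee$ and vanishes when $v_2\in\fh^\vee$. So $J$ can be taken independent of the dual variables. The vector fields \eqref{D} for the original form are projections of those for the double, and therefore commute.
\end{proof}

\section{The twistor space}\label{twistor}

In this final section we show that the choices made in Section \ref{inv} disappear on passing to the leaf space near $\ep=0$.

\subsection{Twistor germs}

The \emph{twistor germ} at $Z$ of an unbranched Joyce structure is the germ of $\fh\times\bC$ at $(Z,0)$, with co-ordinates $(w,\ep)$, together with the action $T_\lambda$ of Lemma \ref{T}. An \emph{isomorphism} of twistor germs is a holomorphic germ
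\[\psi(w,\ep)=w+O(\ep^2),\]
homogeneous of degree $1$, which intertwines the two actions. By \eqref{w}, changing the base-point $\theta_0$ changes $w$ by an isomorphism. An isomorphism at $Z$ is also one at all nearby points.

\subsection{Proof of Theorem \ref{E}}

(i) Let $F_r$ and $F'_r$ be the canonical charts of the two structures. In the variable $\xi=-w/\ep$, an isomorphism becomes a map $\Psi(\xi)=\xi+O(|\xi|^{-1})$ on a set $\cV$, intertwining the actions. So $F'_r\circ\Psi$ is a chart over $I_r$, and equals $F_r$ by Proposition \ref{half}. This shows that $\Psi$ is unique, and that the Stokes data agree.

Conversely, suppose the Stokes data agree. Then the germs $(F'_r)^{-1}\circ F_r$ agree on overlaps, and define a section $\Psi$ over the whole circle of directions. The function $\psi(w,\ep)=-\ep\,\Psi(-w/\ep)$ is holomorphic for $w$ near $Z$ and small $\ep\neq0$, and is $w+o(\ep)$. By the Riemann extension theorem it is holomorphic at $\ep=0$, and so it is an isomorphism.

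(ii) By Theorem \ref{C} we can cover $M$ by open sets $B_i$ carrying unbranched Joyce structures with the given Stokes data. By (i), their twistor germs are related by unique isomorphisms along $(B_i\cap B_j)\times\{0\}$. These are the identity at $\ep=0$, and satisfy the cocycle condition by uniqueness. They therefore glue the germs of $B_i\times\bC$ along $B_i\times\{0\}$, with their lattice actions, to a germ $\cZ$ along $M$. The last assertion, and with it the independence of $\cZ$ of all choices, follows from (i) again.\qed

\end{document}
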